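# Short proofs of rigidity and of the classification of Frobenius extensions for differential operators in prime characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bavula proved that, in characteristic $p>0$, an automorphism of the ring of differential operators on $K[x_1,\dots,x_n]$ is determined by the images of the $x_i$. We prove this in one paragraph: a minimal counterexample produces an operator that is both injective and nilpotent. We also give short, self-contained proofs of his classification and parametrisation of the extensions of the Frobenius. One of his axioms turns out to be unnecessary, and his recursion is replaced by a closed formula.

## 1. Introduction

Let $K$ be any field of characteristic $p>0$ and let $P=K[x_1,\dots,x_n]$. Define operators $\partial^{[\alpha]}$ on $P$, for $\alpha\in\mathbb N^n$, by
$$g(x+t)=\sum_\alpha \partial^{[\alpha]}(g)\,t^\alpha .$$
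Write $\partial_i^{[m]}=\partial^{[me_i]}$, where $e_i$ is the $i$-th unit vector, and put $\partial^{[\alpha]}=0$ for $\alpha\notin\mathbb N^n$. The ring of differential operators and its subalgebra of scalar operators are
$$D=\bigoplus_\alpha P\,\partial^{[\alpha]}\subset \operatorname{End}_K(P),\qquad \Delta=\bigoplus_\alpha K\,\partial^{[\alpha]} .$$
The ring $D$ does not depend on the coordinates [EGA, 16.11.2], so conjugation of operators embeds $\operatorname{Aut}_K(P)$ in $\operatorname{Aut}_K(D)$. We write $[a,b]=ab-ba$, and $\mathbf 1_{ij}$ for the Kronecker symbol. Homomorphisms preserve $1$.

### The theorems

We prove all three results announced in the abstract of [B1].

**Theorem 1 (Rigidity; [B1, Theorem 1.1]).** *Let $\sigma,\tau\in\operatorname{Aut}_K(D)$. Then $\sigma=\tau$ if and only if $\sigma(x_i)=\tau(x_i)$ for all $i$.*

Following [B1, §4], call a ring endomorphism $G$ of $D$ a *Frobenius* if there are a polynomial subalgebra $Q=K[z_1,\dots,z_n]\subset D$, a commutative $K$-subalgebra $A\subset D$ and elements $y_1,\dots,y_n\in A$ such that, with $\delta_i=[\,\cdot\,,z_i]$:

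- **(F1)** $G(f)=f^p$ for all $f\in Q$.
- **(F2)** The $\delta_i$ are locally nilpotent on $D$, and their common kernel is $Q$.
- **(F3)** $G(A)\subset A$, $\ \delta_i(A)\subset A$, $\ y_i^p=0$ and $\delta_j(y_i)=\mathbf 1_{ij}$.
- **(F4)** $\delta_j(G^k(y_i))=0$ for $i\ne j$ and $k\ge1$.

Let $\operatorname{Frob}(D)$ be the set of these $G$, and $\operatorname{FPol}(D)$ the set of subalgebras $Q$ that occur. Let $\operatorname{Frob}(D,P)$ consist of the $G$ for which one can take $Q=P$, and $\operatorname{Frob}(D,P,\Delta)$ of those that also preserve $\Delta$. Automorphisms of $D$ act on endomorphisms by conjugation.

**Theorem 2 (Classification; [B1, Theorem 1.2]).** *The following hold, whether or not* (F4) *is included in the definition.*

- (a) $\operatorname{Frob}(D)=\operatorname{Aut}_K(D)\cdot\operatorname{Frob}(D,P,\Delta)$.
- (b) $\operatorname{Frob}(D,P)=\operatorname{Aut}_K(P)\cdot\operatorname{Frob}(D,P,\Delta)$.
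- (c) $\operatorname{FPol}(D)=\operatorname{Aut}_K(D)\cdot P\simeq\operatorname{Aut}_K(D)/\operatorname{Aut}_K(P)$.

For a power $q$ of $p$, let $\mathcal F_q$ be the set of all ring endomorphisms $G$ of $D$ with $G(f)=f^q$ for $f\in P$ and $G(\Delta)\subset\Delta$. If (F4) is omitted, then $\operatorname{Frob}(D,P,\Delta)=\mathcal F_p$: take $z_i=x_i$, $A=\Delta$ and $y_i=\partial_i^{[1]}$.

Let $C_q$ be the span of the $\partial^{[\gamma]}$ with all $\gamma_i<q$, and $C_q^+$ the span of those with $\gamma\neq0$. Write $\alpha_i=\sum_k\alpha_{ik}p^k$ in base $p$.

**Theorem 3 (Parametrisation; cf. [B1, Theorem 5.2]).** *Let $q=p^s$ with $s\ge1$. The families $u=(u_{ik})_{1\le i\le n,\,k\ge0}$ of elements of $C_q^+$ are in bijection with $\mathcal F_q$, by $u\mapsto G_u$, where*
$$G_u\big(f\partial^{[\alpha]}\big)=f^q\sum_{\beta+\gamma=\alpha}u^{[\beta]}\,\partial^{[q\gamma]},\qquad u^{[\beta]}=\prod_{i,k}\frac{u_{ik}^{\beta_{ik}}}{\beta_{ik}!}.$$

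### Previous proofs

Bavula [B1] proves Theorem 1 by induction over the generators $\partial_i^{[p^k]}$. He locates their images using a computation of the centralisers of $x_i^{p^k}$ and $\partial_i^{[p^k]}$ (his Lemma 6.1). He then expands $(\partial_i^{[p^k]}+\mu)^p$ for a polynomial $\mu$ and compares degrees.

The other approaches I know work over the subrings $K[x_1^{p^e},\dots,x_n^{p^e}]$.

- For perfect $K$, Quinlan-Gallego [Q, Theorem 4.10] proves the equivalent statement that $D$ has only one anti-automorphism fixing $P$. His argument is short, but it rests on writing $D$ as a union of matrix algebras and on the Rosenberg–Zelinsky extension of the Skolem–Noether theorem.
- For algebraically closed $K$, one can use the triviality of stratified line bundles on affine space. This rests on Katz's Frobenius descent theorem [G, Theorem 1.3]; see [Ki, §4].
- Zhang [Z] recently proved, by induction on $e$, that a Keller map of $P$ has only one extension to an endomorphism of $D$. The case of the identity map gives Theorem 1.

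For Theorem 2, I know only the original proof. It uses the theory of iterative descents in [B1, §2], which relies on the recursive construction of [B2, Theorem 3.8].

### What is new

1. The proof of Theorem 1, which is all in §2, needs no centraliser lemma, no expansion of a $p$-th power, no matrix algebras and no descent. Playing nilpotence against degree is Bavula's idea. There are two changes. A minimal counterexample among *all* the $\partial^{[\alpha]}$ makes the error term a polynomial at once, and an injectivity observation replaces the remaining calculation.
2. In Theorems 2 and 3, a single Taylor formula replaces the theory of iterative descents. This also shows that (F4) is unnecessary for Theorem 2, and it gives the closed formula in Theorem 3.

In §6 we deduce the uniqueness statement for Keller maps as well. No result of [B1] or [B2] is used.

## 2. Rigidity

Comparing coefficients in $(x_i+t_i)\,g(x+t)$ and in $g(x+t+t')$ gives the usual relations
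$$[\partial^{[\alpha]},x_i]=\partial^{[\alpha-e_i]},\qquad \partial^{[\alpha]}\partial^{[\beta]}=\binom{\alpha+\beta}{\alpha}\partial^{[\alpha+\beta]}.\tag{1}$$
In particular $(\partial^{[\alpha]})^p=0$ for $\alpha\ne0$, because $\binom{pm}{m}=p\binom{pm-1}{m-1}$ for $m\geq1$.

Theorem 1 follows by applying the next statement to $\tau^{-1}\sigma$.

**Proposition 4.** *A $K$-algebra endomorphism $\sigma$ of $D$ that fixes $x_1,\dots,x_n$ is the identity.*

*Proof.* If not, choose $\alpha$ with $\alpha_1+\dots+\alpha_n$ minimal such that $f=\sigma(\partial^{[\alpha]})-\partial^{[\alpha]}$ is nonzero. Then $\alpha\neq0$, and by minimality
$$[f,x_i]=\sigma(\partial^{[\alpha-e_i]})-\partial^{[\alpha-e_i]}=0\quad\text{for all } i.$$
So $f$ is $P$-linear, that is, it is multiplication by a nonzero polynomial. For every nonzero $g\in P$ we therefore have
$$\deg(fg)\ \ge\ \deg g\ >\ \deg\partial^{[\alpha]}(g),$$
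where $\deg 0=-\infty$. Hence $\sigma(\partial^{[\alpha]})=f+\partial^{[\alpha]}$ is injective on $P$. But it is nilpotent, since $\partial^{[\alpha]}$ is. This is a contradiction. $\square$

*Remark.* The same argument applies to any operators $Y_\alpha\in\operatorname{End}_K(P)$ with $Y_0=1$ and $[Y_\alpha,x_i]=Y_{\alpha-e_i}$ (read as $0$ if $\alpha_i=0$). If no $Y_\alpha$ with $\alpha\ne0$ is injective, then $Y_\alpha=\partial^{[\alpha]}$ for all $\alpha$. This contains [B1, Theorem 3.1].

## 3. Three lemmas for Theorems 2 and 3

In characteristic $p$, the $p$-th power of a derivation is a derivation, by the Leibniz rule. Also $[\,\cdot\,,z]^q=[\,\cdot\,,z^q]$ when $q$ is a power of $p$, because left and right multiplication by $z$ commute.

Put $\varepsilon_i=[\,\cdot\,,x_i]$. These are commuting, locally nilpotent derivations of $D$. By (1), their common kernel is $P$ on $D$ and $K$ on $\Delta$. Likewise the common kernel of the $\varepsilon_i^q$ on $\Delta$ is $C_q$, which is therefore a subalgebra.

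The first lemma iterates the classical argument for a derivation with $d^p=0$ and $d(w)=1$; compare [M, Theorem 27.3].

**Lemma 5.** *Let $B$ be a ring of characteristic $p$ with commuting, locally nilpotent derivations $\delta_1,\dots,\delta_n$. Let $B^\delta$ be their common kernel.*

(i) *Every nonzero additive subgroup stable under the $\delta_i$ contains a nonzero element of $B^\delta$.*

(ii) *Suppose that elements $y_{ik}\in B$, for $1\le i\le n$ and $k\ge0$, satisfy*
$$\delta_j^{p^k}(y_{ik})=\mathbf 1_{ij}.\tag{2}$$
*Then the products of the $y_{ik}$, including the empty product, span $B$ as a left $B^\delta$-module.*

*Proof.* (i) Start with a nonzero element. Apply $\delta_1$ for as long as the result stays nonzero, then $\delta_2$, and so on.

(ii) List the derivations $\delta_1,\dots,\delta_n,\delta_1^p,\dots,\delta_n^p,\delta_1^{p^2},\dots$ as $d_1,d_2,\dots$, and list the $y_{ik}$ in the corresponding order as $w_1,w_2,\dots$. Then
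$$d_m^p=d_{m+n},\qquad d_m(w_m)=1,\qquad d_l(w_m)=0\ \text{ for } l>m.$$
The subrings $B_m=\bigcap_{l>m}\ker d_l$ increase from $B_0=B^\delta$, and their union is $B$. The ring $B_m$ contains $w_m$, is stable under $d_m$, and is killed by $d_m^p$.

Suppose that $b\in B_m$ is killed by $d_m^{r+1}$, where $0\le r<p$. Then $c=d_m^r(b)/r!$ lies in $B_{m-1}$, and $b-cw_m^r\in B_m$ is killed by $d_m^r$. Descending from $r=p-1$ gives $B_m=\sum_{r<p}B_{m-1}w_m^r$. Now use induction on $m$. $\square$

The second lemma is a version of the Taylor homomorphism into divided power (Hurwitz) series, for which see Keigher [Ke].

**Lemma 6.** *Let $A$ be a commutative ring with commuting, locally nilpotent derivations $\delta_1,\dots,\delta_n$. Let $q\geq 1$ be a power of $p$ and let $h:A\to C_q$ be a ring homomorphism. Then*
$$T_h(a)=\sum_\alpha h(\delta^\alpha a)\,\partial^{[q\alpha]},\qquad \delta^\alpha=\delta_1^{\alpha_1}\cdots\delta_n^{\alpha_n},$$
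*defines a ring homomorphism $T_h:A\to\Delta$ with $T_h\delta_i=\varepsilon_i^qT_h$.*

*Proof.* The sum is finite and additive in $a$, and $T_h(1)=1$. The identity $(1+t)^{qm}=(1+t^q)^m$ in characteristic $p$ shows that $\binom{q\alpha+q\beta}{q\alpha}=\binom{\alpha+\beta}{\alpha}$ in $K$. So the Leibniz rule and (1) give
$$T_h(ab)=\sum_{\alpha,\beta}\binom{\alpha+\beta}{\alpha}h(\delta^\alpha a)\,h(\delta^\beta b)\,\partial^{[q\alpha+q\beta]}=T_h(a)T_h(b).$$
The last assertion holds because the derivation $\varepsilon_i^q$ kills $C_q$ and sends $\partial^{[q\alpha]}$ to $\partial^{[q(\alpha-e_i)]}$. $\square$

**Lemma 7.** *Let $\varphi:P\to D$ and $\psi:\Delta\to D$ be ring homomorphisms that agree on $K$. Suppose that $[\psi(a),\varphi(x_i)]=\psi(\varepsilon_i a)$ for all $a\in\Delta$ and all $i$. Then $\theta(fa)=\varphi(f)\psi(a)$, for $f\in P$ and $a\in\Delta$, defines a ring endomorphism $\theta$ of $D$.*

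*Proof.* The additive map $\theta$ is well defined because $D=P\otimes_K\Delta$ as a vector space. The elements $c$ with $\theta(bc)=\theta(b)\theta(c)$ for all $b\in D$ form a subring, which contains $\Delta$. It also contains $x_i$, since
$$\theta(fax_i)=\theta\big(fx_ia+f\,\varepsilon_i(a)\big)=\varphi(f)\big(\varphi(x_i)\psi(a)+\psi(\varepsilon_ia)\big)=\theta(fa)\,\varphi(x_i).$$
So this subring is $D$. $\square$

## 4. Proof of Theorem 3

By (1) and Lucas' congruence for binomial coefficients,
$$\partial^{[\alpha]}=\prod_{i,k}\frac{(\partial_i^{[p^k]})^{\alpha_{ik}}}{\alpha_{ik}!}.$$
Thus $\Delta$ is the commutative $K$-algebra generated by the $\partial_i^{[p^k]}$, subject only to the vanishing of their $p$-th powers. Killing the generators with $k\ge s$ defines a ring homomorphism $\pi:\Delta\to C_q$ that is the identity on $C_q$.

The elements of $C_q$ with zero $p$-th power are those of $C_q^+$. Hence the families $u$ correspond bijectively to the ring homomorphisms $h:\Delta\to C_q$ with $h(\lambda)=\lambda^q$ for $\lambda\in K$, by $h(\partial^{[\alpha]})=u^{[\alpha]}$.

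Given such an $h$, apply Lemma 6 with $A=\Delta$ and $\delta=\varepsilon$. We get $[T_h(a),x_i^q]=T_h(\varepsilon_ia)$. By Lemma 7, the maps $T_h$ and $f\mapsto f^q$ extend to an element of $\mathcal F_q$, and this element is $G_u$. Since $\pi T_h=h$, the map $u\mapsto G_u$ is injective.

Conversely, let $G\in\mathcal F_q$ and put $h=\pi G|_\Delta$. Since $G(x_i)=x_i^q$, we have $G\varepsilon_i=\varepsilon_i^qG$. So the subgroup $(G-T_h)(\Delta)$ of $\Delta$ is stable under the $\varepsilon_i^q$. It lies in $\ker\pi$, which meets $C_q$ in $0$. By Lemma 5(i) it is zero. Hence $G=G_u$ for the family $u$ corresponding to $h$. $\square$

For $q=p$ and $u=0$ we obtain the *canonical Frobenius* $G_0(f\partial^{[\alpha]})=f^p\partial^{[p\alpha]}$. It satisfies (F1)–(F4) with $z_i=x_i$, $A=\Delta$ and $y_i=\partial_i^{[1]}$.

## 5. Proof of Theorem 2

**Proposition 8.** *If $G$, $z_i$, $A$ and $y_i$ satisfy* (F1)–(F3), *then there is $\sigma\in\operatorname{Aut}_K(D)$ with $\sigma(x_i)=z_i$ for all $i$ and $\sigma(\Delta)=A$.*

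*Proof.* The $\delta_i$ commute because the $z_i$ do. The elements $y_{ik}=G^k(y_i)$ of $A$ are nilpotent. They satisfy (2), since
$$\delta_j^{p^k}(y_{ik})=[y_{ik},z_j^{p^k}]=G^k([y_i,z_j])=\mathbf 1_{ij}.\tag{3}$$

*Step 1: $A^\delta=K$.* By (F2), $A^\delta=A\cap Q$. Suppose that $f\in A\cap Q$ is not in $K$. Write $f=g(z_1^{p^k},\dots,z_n^{p^k})$, where $g$ is a polynomial over $K$ and $k$ is maximal. Then some partial derivative $\partial_ig$ is nonzero. By (3),
$$[y_{ik},f]=(\partial_ig)(z_1^{p^k},\dots,z_n^{p^k})\ne0.$$
This contradicts the commutativity of $A$.

*Step 2: $A\cong\Delta$.* By Step 1 and Lemma 5(ii), the nilpotent elements $y_{ik}$ generate $A$ over $K$. So $A$ modulo its nilradical is $K$. Let $h:A\to K=C_1$ be the quotient map. Lemma 6 with $q=1$ gives a $K$-algebra homomorphism $T=T_h:A\to\Delta$ with $T\delta_i=\varepsilon_iT$.

The kernel of $T$ is stable under the $\delta_i$ and meets $K$ in $0$, so $T$ is injective by Lemma 5(i). The elements $T(y_{ik})$ of $\Delta$ satisfy (2) for the derivations $\varepsilon_j$, so $T$ is surjective by Lemma 5(ii).

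*Step 3: extension to $D$.* Apply Lemma 7 to $\varphi(f)=f(z_1,\dots,z_n)$ and $\psi=T^{-1}$. This gives a $K$-algebra endomorphism $\sigma$ of $D$ with $\sigma(x_i)=z_i$ and $\sigma(\Delta)=A$.

The kernel of $\sigma$ is an ideal, hence stable under the $\varepsilon_i$, and it meets $P$ in $0$. So $\sigma$ is injective by Lemma 5(i). Its image contains $Q=D^\delta$ and all the $y_{ik}$. So $\sigma$ is surjective by Lemma 5(ii). $\square$

*Proof of Theorem 2.* Each of (F1)–(F4) is preserved when all the data are transported by a $K$-automorphism of $D$. This gives the inclusions $\supset$ in (a) and (b). It also gives $\supset$ in (c), since the canonical Frobenius shows that $P\in\operatorname{FPol}(D)$.

Conversely, let $G$ be a Frobenius with subalgebras $Q$ and $A$, and take $\sigma$ from Proposition 8. Then $Q=\sigma(P)$, and $\sigma^{-1}G\sigma$ is a Frobenius with subalgebras $P$ and $\Delta$. This proves (a) and the equality in (c).

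By Theorem 1, an automorphism $\sigma\in\operatorname{Aut}_K(D)$ with $\sigma(P)=P$ equals the automorphism induced by $\sigma|_P$. So the stabiliser of $P$ is $\operatorname{Aut}_K(P)$. This completes (c), and taking $Q=P$ in the previous paragraph proves (b). $\square$

## 6. Two complements

### Keller maps

Proposition 4 also implies the uniqueness of the extension of a Keller map, proved in [Z].

**Corollary 9.** *Let $\sigma,\tau$ be $K$-algebra endomorphisms of $D$ with $\sigma(x_i)=\tau(x_i)=z_i\in P$ and $\det(\partial z_j/\partial x_i)\in K^\times$. Then $\sigma=\tau$.*

*Proof.* View $D$ as a left $P$-module. The $\varepsilon_i$ are $P$-linear, and right multiplication by $x_i$ is $x_i+\varepsilon_i$. So $\delta_j=[\,\cdot\,,z_j]$ equals $z_j(x+\varepsilon)-z_j(x)$, and in particular it is locally nilpotent. By the formal inverse function theorem, each $\varepsilon_i$ is a power series in the $\delta_j$, with coefficients in $P$ and no constant term. Hence $D^\delta=P$, and a $P$-linear map that commutes with the $\delta_j$ also commutes with the $\varepsilon_i$.

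Define $P$-linear maps on $D$ by $\tilde\sigma(fa)=f\sigma(a)$ and $\tilde\tau(fa)=f\tau(a)$, for $f\in P$ and $a\in\Delta$. Then $\tilde\sigma\varepsilon_i=\delta_i\tilde\sigma$ and $\tilde\tau\varepsilon_i=\delta_i\tilde\tau$. The map $\tilde\tau$ is injective by Lemma 5(i). It is surjective by Lemma 5(ii), with $y_{ik}=\tau(\partial_i^{[p^k]})$.

The $P$-linear map $\theta=\tilde\sigma\tilde\tau^{-1}$ fixes $1$ and commutes with the $\delta_j$, hence with the $\varepsilon_i$. Thus $\theta(bx_i)=\theta(b)x_i$ for $b\in D$. By construction, $\theta(b\,\tau(a))=\theta(b)\sigma(a)$ for $a\in\Delta$. Since the $x_i$ and $\tau(\Delta)$ generate $D$, the map $\theta$ is an algebra endomorphism fixing the $x_i$. By Proposition 4, $\theta$ is the identity. So $\sigma$ and $\tau$ agree on $\Delta$ as well as on $P$. $\square$

### The definition in Theorem 2(b)

We have used the formal definition of $\operatorname{Frob}(D,P)$ from [B1, §4]. The introduction of [B1] describes this set informally as the set of all extensions of the Frobenius of $P$. With that broader reading, (b) would be false.

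Indeed, let $n=1$, $\partial=\partial^{[1]}$ and $v=x^{p^2+p}\partial^{p-1}$. Then $v^2=0$, and $v$ commutes with $K[x^p]$. So $G(b)=(1+v)\,G_0(b)\,(1-v)$ is a ring endomorphism extending the Frobenius of $P$. From $[\partial^{[p]},x^p]=1$ we get
$$G(\partial)=\partial^{[p]}-x^{p^2}\partial^{p-1}\notin\Delta .$$
Automorphisms of $K[x]$ are affine and preserve $\Delta$. Hence no conjugate of $G$ under $\operatorname{Aut}_K(P)$ preserves $\Delta$.
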